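\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\bar}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\lc}{\mathbin{\lrcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The curvature of the Hodge metric]{A Short Proof of Lu's Curvature Estimate for the Hodge Metric of Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Z.~Lu's paper~\cite{Lu2} on the moduli space of polarized Calabi-Yau threefolds.

Let $X$ be a projective threefold with trivial canonical bundle, as in~\cite[\S2]{Lu2}, and let $\omega$ be the Ricci flat K\"ahler form in the class of a polarization~\cite{Y}. We do not assume that $X$ is simply connected. The universal deformation space $U$ of $(X,\omega)$ is smooth~\cite{Ti}; let $n\geq1$ be its dimension. Its tangent space $H^1(X,T_X)_\omega$ at $X$ is the space of harmonic $T_X$-valued $(0,1)$ forms $\ph$ with $\ph\lc\omega=0$. The $L^2$ product of these forms is the Weil-Petersson metric $\omega_{WP}$, and the Hodge metric, introduced in~\cite{Lu1}, is
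\[
\omega_H=(n+3)\omega_{WP}+Ric(\omega_{WP}).
\]
All $L^p$ norms refer to the Ricci flat volume form normalized to have total mass one.

\begin{theorem}[Lu~\cite{Lu2}]\label{main}
Let $\ph_1,\dots,\ph_n$ be an orthonormal harmonic basis of $H^1(X,T_X)_\omega$. The supremum $|R|$ of the absolute values of the sectional curvatures of $\omega_H$ at $X$ satisfies
\[
|R|\leq C\sum_{i=1}^n\|\ph_i\|_{L^4}^8,
\]
where $C$ depends only on $n$.
\end{theorem}

\begin{rem}
The normalization of the volume is implicit in~\cite{Lu2}, where $\omega_{WP}$ is identified with the curvature form of the Hodge bundle. Without it, replacing $\omega$ by $k\omega$ would multiply the right hand side by $k^{-6}$.
\end{rem}

Lu's proof differentiates the harmonic forms and the Ricci flat metrics along the canonical lifts of Siu, Nannicini and Schumacher. This leads to a formula, in terms of the Green operator, for the covariant derivative of the Yukawa coupling. The proof then appeals to~\cite{Lu1} for the curvature tensor of $\omega_H$, its sign, and the reduction to the scalar curvature.

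We compare Taylor coefficients instead. The curvature is controlled by the quartic term $P_4$ of the prepotential (\S3). Along a real ray in $U$, the holomorphic volume forms give a path of closed decomposable $3$-forms on the fixed manifold $X$. If $\alpha$ is the second Taylor coefficient of this path, then \emph{decomposability} shows that $P_4$ is a multiple of $\int_X\alpha^{2,1}\wedge\alpha^{1,2}$ and that $\alpha^{1,2}$ is a pointwise quadratic expression in $\ph$. \emph{Closedness} bounds this integral by $\|\alpha^{1,2}\|_{L^2}^2$, whatever $\alpha^{2,1}$ may be (\S2). So we never have to determine the second order deformation, impose a gauge condition on it, or vary the metric. No result of~\cite{Lu1} or~\cite{Lu2} is used. The symmetry theorem and the explicit scalar curvature bound of~\cite{Lu2} are recovered in \S4.

Several ingredients have earlier sources. The prepotential is due to Bryant and Griffiths~\cite{BG}. It is basic in special geometry~\cite{S}, and Lu used it in~\cite{Lu1} to compute $\omega_H$ at a point. Expanding the volume form in a Beltrami differential, and reading curvature from such an expansion, goes back to Tian~\cite{Ti} and Todorov~\cite{To}. The relation between the derivative of the Yukawa coupling and the second order term of the Kuranishi series appears in Bershadsky-Cecotti-Ooguri-Vafa~\cite{BCOV} and Liu-Yin~\cite{LY}. The description of Calabi-Yau threefolds by closed $3$-forms was developed by Hitchin~\cite{H}. Finally, Lemma~\ref{stokes} rests on the same K\"ahler identity as~\cite[Lemma 3.2]{Lu2} and the quasi-isometry inequality of Liu-Rao-Yang~\cite{LRY}. What is offered here is the shorter route from these ideas to Theorem~\ref{main}.

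\section{The Quartic Term of the Prepotential}

Rescale $\omega$ so that $X$ has volume one; this does not change the pointwise norm of a $T_X$-valued $(0,1)$ form. Let $\Omega$ be a holomorphic $3$-form of unit length. It is parallel, and locally $\Omega=\theta^1\wedge\theta^2\wedge\theta^3$ for a unitary coframe $\theta^\mu$, with $dV=\sqrt{-1}\,\Omega\wedge\bar\Omega$. The monomials in $\theta^\mu,\bar\theta^\mu$ are orthonormal. A $T_X$-valued $(0,1)$ form $\psi$ has components $\psi^\mu$, which are $(0,1)$ forms. The contraction $\psi\lc$ is the degree zero derivation of the exterior algebra with $\theta^\mu\mapsto\psi^\mu$ and $\bar\theta^\mu\mapsto0$.

Let $H$ be the primitive part of $H^3(X,\mathbb C)$, with the Hermitian form $\langle x,y\rangle=\sqrt{-1}\int_Xx\wedge\bar y$. As $\Omega$ is parallel, $\ph\mapsto\ph\lc\Omega$ maps $H^1(X,T_X)_\omega$ isometrically onto the primitive harmonic $(2,1)$ forms. Put $e_0=[\Omega]$ and $e_i=[\ph_i\lc\Omega]$. By the Hodge-Riemann relations, $e_0,e_i,\bar e_i,\bar e_0$ form an orthogonal basis of $H$, with squares $1,-1,1,-1$ respectively.

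Let $\Pi:U\to H$ be the holomorphic map which assigns to a nearby fiber the class of a holomorphic $3$-form on it, scaled to have $e_0$-component $1$. Besides Hodge theory on $X$, we use two standard facts.
\begin{enumerate}
\item (Griffiths~\cite{Gr}) On each fiber, the first derivatives of $\Pi$ lie in $H^{3,0}\oplus H^{2,1}$. At $X$, the derivative in the direction $\ph$ has $(2,1)$ component $[\ph\lc\Omega]$.
\item (Tian~\cite{Ti}) $\omega_{WP}=-\sqrt{-1}\,\pa\bar\pa\log\langle\Pi,\Pi\rangle$.
\end{enumerate}

By (1), the $e_i$-components $t_i$ of $\Pi$ are coordinates on $U$ centered at $X$, and
\begin{equation}\label{period}
\Pi(t)=e_0+\sum t_ie_i+\sum u_i(t)\,\bar e_i+\tau(t)\,\bar e_0,\qquad u_i,\tau=O(|t|^2).
\end{equation}
Also by (1),
\[
0=\sqrt{-1}\int_X\Pi\wedge\pa_j\Pi=\pa_j\tau-\sum_it_i\pa_ju_i+u_j.
\]
This says that $u_j=\pa_ju$, where $u=\frac12(\sum t_iu_i-\tau)$ is the \emph{prepotential}. From now on subscripts on $u$ denote derivatives. Expanding in homogeneous polynomials, we have
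\begin{equation}\label{tau}
u=P_3+P_4+\cdots,\qquad \tau=\sum t_iu_i-2u=P_3+2P_4+\cdots.
\end{equation}

The only analytic input for the estimate of $P_4$ is the following.

\begin{lemma}\label{stokes}
Let $\alpha$ be a closed $3$-form on $X$ with $\alpha^{0,3}=0$, whose cohomology class is of type $(1,2)$. Then
\[
\Big|\int_X\alpha^{2,1}\wedge\alpha^{1,2}\Big|\leq\|\alpha^{1,2}\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
The form $a=\alpha^{1,2}$ is $\bar\pa$-closed. So $a=\eta+\bar\pa b$, where $\eta$ is harmonic and $b$ is a $(1,1)$ form with $\bar\pa^*b=0$. Since $X$ is K\"ahler,
\[
\|\pa b\|_{L^2}^2\leq(\Box_\pa b,b)=(\Box_{\bar\pa}b,b)=\|\bar\pa b\|_{L^2}^2\leq\|a\|_{L^2}^2.
\]
The closed forms $\alpha$ and $a+\pa b=\eta+db$ both represent classes of type $(1,2)$, so
\[
0=\int_X\alpha\wedge(a+\pa b)=\int_X\alpha^{2,1}\wedge a+\int_Xa\wedge\pa b.
\]
Apply the Cauchy-Schwarz inequality to the last integral.
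\end{proof}

\begin{theorem}\label{quartic}
Let $v\in\mathbb C^n$ and $\ph=\sum v_i\ph_i$. Then
\[
|P_4(v)|\leq\tfrac16\|\ph\|_{L^4}^4.
\]
\end{theorem}

\begin{proof}
Trivialize the family smoothly over the real ray $t=sv$, for $s$ near $0$. The holomorphic $3$-forms of the fibers become a smooth path of closed forms $\Omega_s$ on $X$, with $\Omega_0=\Omega$ and $[\Omega_s]=\Pi(sv)$. The $(1,0)$ forms of a nearby complex structure are a graph over those of $X$, so
\begin{equation}\label{product}
\Omega_s=f_s\,(\theta^1+\Phi_s^1)\wedge(\theta^2+\Phi_s^2)\wedge(\theta^3+\Phi_s^3),
\end{equation}
where $f_s$ is a function, $\Phi_s$ is a $T_X$-valued $(0,1)$ form, $f_0=1$ and $\Phi_0=0$.

We may assume that $\dot\Omega_0=\ph\lc\Omega$. Indeed, $\gamma=\dot\Omega_0-\ph\lc\Omega$ is exact by~\eqref{period}, and has only components of types $(3,0)$ and $(2,1)$ by~\eqref{product}. Thus $\gamma^{2,1}$ is $\bar\pa$-closed with no harmonic part, and equals $\bar\pa\beta$ for a $(2,0)$ form $\beta$. Then $\gamma-d\beta$ is an exact $(3,0)$ form, hence zero. Writing $\beta=\xi\lc\Omega$ for a real vector field $\xi$, we get $\gamma=L_\xi\Omega$. It suffices to pull $\Omega_s$ back by the time $-s$ flow of $\xi$.

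With this choice, $f_s=1+O(s^2)$ and $\Phi_s=s\ph+s^2\psi+O(s^3)$ for some $\psi$. Let $\alpha$ be the coefficient of $s^2$ in $\Omega_s$. It is closed, and its class is of type $(1,2)$ by~\eqref{period} and~\eqref{tau}. Multiplying out~\eqref{product} gives $\alpha^{0,3}=0$, $\alpha^{2,1}=\psi\lc\Omega$, and
\begin{align*}
\alpha^{1,2}&=\theta^1\wedge\ph^2\wedge\ph^3+\ph^1\wedge\theta^2\wedge\ph^3+\ph^1\wedge\ph^2\wedge\theta^3,\\
\Omega_s^{0,3}&=s^3\,\ph^1\wedge\ph^2\wedge\ph^3+s^4\,\psi\lc\alpha^{1,2}+O(s^5).
\end{align*}
Now compare the coefficients of $s^4$ in $\tau(sv)=\sqrt{-1}\int_X\Omega\wedge\Omega_s^{0,3}$. By~\eqref{tau},
\[
2P_4(v)=\sqrt{-1}\int_X\Omega\wedge(\psi\lc\alpha^{1,2})=-\sqrt{-1}\int_X\alpha^{2,1}\wedge\alpha^{1,2},
\]
where the second equality comes from applying the derivation $\psi\lc$ to $\Omega\wedge\alpha^{1,2}=0$. The theorem follows from Lemma~\ref{stokes} and the pointwise bound
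\[
|\alpha^{1,2}|^2=\sum_{\mu<\nu}|\ph^\mu\wedge\ph^\nu|^2\leq\sum_{\mu<\nu}|\ph^\mu|^2|\ph^\nu|^2\leq\tfrac13|\ph|^4.\qedhere
\]
\end{proof}

\begin{cor}\label{tensor}
Let $T=\sum_{ijkl}|u_{ijkl}(0)|^2$. Then $T\leq144n^3\sum_i\|\ph_i\|_{L^4}^8$.
\end{cor}

\begin{proof}
Take $\ph=\zeta_1\ph_i+\zeta_2\ph_j+\zeta_3\ph_k+\zeta_4\ph_l$ with all $|\zeta_m|=1$. Then $u_{ijkl}(0)$ is the coefficient of $\zeta_1\zeta_2\zeta_3\zeta_4$ in $P_4(v)$, so its modulus is at most the mean of $\frac16\|\ph\|_{L^4}^4$ over $\zeta$. At each point, $|\ph|^2$ has mean $\sigma=|\ph_i|^2+|\ph_j|^2+|\ph_k|^2+|\ph_l|^2$ and is at most $4\sigma$. Hence
\[
|u_{ijkl}(0)|\leq\tfrac23\int_X\sigma^2dV\leq3\big(\|\ph_i\|_{L^4}^4+\|\ph_j\|_{L^4}^4+\|\ph_k\|_{L^4}^4+\|\ph_l\|_{L^4}^4\big).
\]
Square and sum over the indices.
\end{proof}

\section{The Curvature Estimates}

We now expand a K\"ahler potential of $\omega_H$ to fourth order. Let $S(t)=(u_{ij}(t))$ be the Hessian of the prepotential and let $Y_t=(\sum_ku_{ijk}(0)t_k)$ be its linear part. Matrices carry the Hilbert-Schmidt norm.

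\begin{lemma}\label{potential}
Near $X$ we have $\omega_H=\sqrt{-1}\,\pa\bar\pa K$, where $K$ is real analytic and
\[
K=2|t|^2+|S(t)|^2+q(t)+O(|t|^5),\qquad q(t)=|t|^4-|Y_tt|^2+\tfrac12|Y_t^*Y_t|^2.
\]
\end{lemma}

\begin{proof}
Let $N=\langle\Pi,\Pi\rangle$, and let $G$ be the Gram matrix of $\Pi,\pa_1\Pi,\dots,\pa_n\Pi$. The Schur complement of the entry $N$ in $G$ is $(N\pa_i\pa_{\bar j}\log N)=-N(g_{i\bar j})$, where $g$ is the Weil-Petersson metric. Thus $|\det G|=N^{n+1}\det g$, and we can take
\[
K=-(n+3)\log N-\log\det g=-2\log N-\log|\det G|.
\]
By~\eqref{period} and~\eqref{tau}, $N=1-|t|^2+|\nabla u|^2+O(|t|^6)$, so
\[
-2\log N=2|t|^2+|t|^4-2|\nabla u|^2+O(|t|^6).
\]
Put $w=\nabla\tau=St-\nabla u=O(|t|^2)$. We can compute $\det G$ from the vectors
\[
\Pi-\sum t_i\pa_i\Pi=e_0-\sum w_k\bar e_k+O(|t|^3)\,\bar e_0,\qquad
\pa_i\Pi=e_i+\sum u_{ik}\bar e_k+w_i\bar e_0.
\]
Their Gram matrix has diagonal blocks $1+|w|^2+O(|t|^6)$ and $-(I-SS^*+ww^*)$, and off-diagonal blocks $O(|t|^3)$. Therefore
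\[
\log|\det G|=2|w|^2-|S|^2-\tfrac12|S^*S|^2+O(|t|^6).
\]
The lemma follows, since $S=Y_t+O(|t|^2)$ and both $\nabla u$ and $w$ are $\frac12Y_tt+O(|t|^3)$.
\end{proof}

Write $\omega_H=\sqrt{-1}\,h_{i\bar j}dt_i\wedge d\bar t_j$. With the sign convention of~\cite{Lu2}, its curvature tensor is
\[
R_{i\bar jk\bar l}=\pa_k\pa_{\bar l}h_{i\bar j}-h^{p\bar m}\,\pa_kh_{i\bar m}\,\pa_{\bar l}h_{p\bar j}.
\]

\begin{prop}\label{holsec}
At $X$ we have $|v|_h^2=2|v|^2+|Y_v|^2$, and for $v\neq0$,
\begin{equation}\label{bound}
0<R(v,\bar v,v,\bar v)\leq2|v|_h^4+\sum_{kl}\Big|\sum_{ij}u_{ijkl}(0)v_iv_j\Big|^2.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{potential}, $K=|\Psi|^2+q+O(|t|^5)$, where $\Psi(t)=(\sqrt2\,t,S(t))$ is holomorphic and $q$ has bidegree $(2,2)$. So at $t=0$,
\[
|v|_h=|\pa_v\Psi|,\qquad
\pa_v^2\pa_{\bar m}K=(\pa_v^2\Psi,\pa_m\Psi),\qquad
\pa_v^2\pa_{\bar v}^2K=|\pa_v^2\Psi|^2+4q(v).
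\]
This gives the formula for $|v|_h$, together with
\[
R(v,\bar v,v,\bar v)=4q(v)+|(\pa_v^2\Psi)^\perp|^2,
\]
where $\perp$ denotes the component orthogonal to all the $\pa_m\Psi(0)$. The last term is at most $|\pa_v^2S|^2$, which is the sum in~\eqref{bound}. Finally, $|Y_vv|^2\leq|Y_v^*Y_v|\,|v|^2\leq\frac12|Y_v^*Y_v|^2+\frac12|v|^4$, so
\[
2|v|^4\leq4q(v)\leq4|v|^4+2|Y_v|^4\leq2|v|_h^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=\sum_i\|\ph_i\|_{L^4}^8$. The volume is one, so $M\geq\|\ph_1\|_{L^2}^8=1$. Since $2|v|^2\leq|v|_h^2$, Proposition~\ref{holsec} and Corollary~\ref{tensor} give
\[
0\leq R(v,\bar v,v,\bar v)\leq\big(2+\tfrac14T\big)|v|_h^4\leq38n^3M\,|v|_h^4.
\]
It remains to polarize. Let $x_1,\dots,x_4$ be $h$-unit vectors of type $(1,0)$, and let $v=\sum\zeta_mx_m$ with $|\zeta_m|=1$. By the K\"ahler symmetries, $4R(x_1,\bar x_2,x_3,\bar x_4)$ is the Fourier coefficient of $\zeta_1\bar\zeta_2\zeta_3\bar\zeta_4$ in $R(v,\bar v,v,\bar v)$. As $|v|_h\leq4$, we obtain
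\[
|R(x_1,\bar x_2,x_3,\bar x_4)|\leq64\cdot38\,n^3M.
\]
Every Riemannian sectional curvature is a universal linear combination of such terms. The theorem follows, with $C$ an absolute multiple of $n^3$.
\end{proof}

\section{Remarks on Two Further Statements of Lu}

The same computations give two other results of~\cite{Lu2}.

\begin{rem}
By~\eqref{period} and~\eqref{tau}, the Yukawa coupling is
\[
F_{ijk}=-\int_X\Pi\wedge\pa_i\pa_j\pa_k\Pi=\sqrt{-1}\,u_{ijk}.
\]
Since $\log N=-|t|^2+O(|t|^4)$, the connection forms of the Weil-Petersson metric and of the Hodge bundle vanish at $t=0$. The covariant derivative of the Yukawa coupling at $X$ is therefore $F_{ijk,l}=\sqrt{-1}\,u_{ijkl}(0)$. It is symmetric in all four indices, which is~\cite[Theorem 1.3]{Lu2}.
\end{rem}

\begin{rem}
Let $\rho=-h^{i\bar j}h^{k\bar l}R_{i\bar jk\bar l}$ be the scalar curvature. The mean of $v_iv_k\bar v_j\bar v_l$ over the sphere $|v|_h=1$ is $(h^{i\bar j}h^{k\bar l}+h^{i\bar l}h^{k\bar j})/n(n+1)$. Averaging~\eqref{bound} over this sphere and using $(h_{i\bar j})\geq2I$, we find
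\[
0<-\rho\leq n(n+1)+\tfrac14T\leq n(n+1)+36n^3\sum_i\|\ph_i\|_{L^4}^8.
\]
This implies the explicit form of the main theorem in~\cite[Theorem 3.2]{Lu2}, where the upper bound is $3n^6+144n^3\sum_i\|\ph_i\|_{L^4}^8$.
\end{rem}

\end{document}
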